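\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=28mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Gaps between zeros of $\xi'(s)$]{Small and large gaps between zeros of $\xi'(s)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06}

\begin{abstract}
We give a short proof of Bui's two theorems on the spacing of the zeros of $\xi'(s)$, and sharpen three of the four constants. On the Riemann hypothesis, the normalized gaps are below $3/4$ with positive frequency and above $4/3$ with positive frequency. Their lower limit is less than $2/3$ and their upper limit exceeds $3/2$. All four statements come from one mean value, and no machine computation is needed.
\end{abstract}
\maketitle

\section{Introduction}

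Let
\begin{equation*}
\xi(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),
\end{equation*}
so that $\xi$ is entire of order $1$ and $\xi(s)=\xi(1-s)$. Under the Riemann hypothesis (RH), both $\xi$ and $\xi'$ vanish only on the critical line. We use $\gamma$ for the ordinates of the zeros of $\xi$ and $\gamma_1$ for those of $\xi'$, always with multiplicity, and $\gamma'$, $\gamma_1'$ for their successors. The normalized gaps
\begin{equation*}
\delta(\gamma_1)=(\gamma_1'-\gamma_1)\frac{\log\gamma_1}{2\pi}\qquad(\gamma_1>0)
\end{equation*}
have mean $1$. Bui \cite{B} showed on RH that their lower limit is less than $0.7203$ and that their upper limit exceeds $1.5$. Our first result contains this.

\begin{theo}
On RH,
\begin{equation*}
\liminf_{\gamma_1}\delta(\gamma_1)<\frac23\quad\textrm{and}\quad\limsup_{\gamma_1}\delta(\gamma_1)>\frac32.
\end{equation*}
\end{theo}

\begin{rem}
For the zeros of $\zeta(s)$, on RH, the corresponding lower limit is at most $1/2$ \cite{BH,DP}. The upper limit exceeds $3.18$ by \cite{BM}, and $3.638$ by \cite{DP}. Since the zeros of $\xi$ and $\xi'$ interlace, either of the last two results implies the second half of Theorem 1. They are considerably harder than the argument below, which does not use them.
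\end{rem}

The frequency of small and large gaps is measured by
\begin{equation*}
D(\alpha,T)=\frac{2\pi}{T\log T}\,\#\{0<\gamma_1\leq T:\ \delta(\gamma_1)\leq\alpha\}
\end{equation*}
and by its upper and lower limits $D^{+}(\alpha)$ and $D^{-}(\alpha)$ as $T\to\infty$. Farmer and Gonek \cite{FG} obtained $D^{-}(0.91)>0$ from pair correlation, and Bui \cite{B} proved that $D^{-}(0.796)>0$ and $D^{+}(1.18)<1$. As $D^{\pm}$ are non-decreasing, these inequalities follow from our second result.

\begin{theo}
On RH,
\begin{equation*}
D^{-}(3/4)>0\quad\textrm{and}\quad D^{+}(4/3)<1.
\end{equation*}
\end{theo}

\begin{rem}
Like Bui, we average the number of zeros in a short interval against the square of a Dirichlet polynomial. The simplification has three sources. First, our coefficients are completely multiplicative. Twisting by them respects products of Dirichlet series, so the whole expansion of $\xi''/\xi'$ is summed at once as a geometric series. This replaces the uniform divisor sum estimates, the induction and the truncation in \cite{B}. Second, the coefficients vanish at small primes, so the same computation also gives Theorem 2, for which \cite{B} needs a second polynomial and a fourth moment over the zeros. Third, a smooth weight allows any length $T^{\theta}$ with $\theta<1$. There is then enough room to leave the coefficients unoptimized and to check the constants by hand.
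\end{rem}

The method goes back to Mueller \cite{Mu} and to Montgomery and Odlyzko \cite{MO}. Coefficients with a constant value $r$ at the primes were used by Conrey, Ghosh and Gonek \cite{CGG}, and the passage to positive proportions by Cauchy's inequality is from \cite{CGGGH}. Durkan and Pearce-Crump \cite{DP} discard the small primes for the same purpose as we do, in their work on $\zeta(s)$. The expansion of $\xi''/\xi'$ is due to Farmer and Gonek \cite{FG}, and for $\theta=1/2$ the function $h$ below is a special case of the one found in \cite{B}. We prove what we need from these papers. Beyond textbook material, we quote only two classical upper bounds of Fujii for the zeros of $\zeta(s)$, and only for Theorem 2.

Section 2 introduces the mean value and Section 3 collects four lemmas. In Section 4 we evaluate the mean value and deduce Theorem 1. Theorem 2 follows in Section 5.

\section{Initial manipulations}

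RH is in force from now on. For $\Xi(t)=\xi(\frac12+it)$, Hadamard's product gives
\begin{equation*}
\frac{\Xi'}{\Xi}(t)=\sum_{\gamma>0}\bigg(\frac1{t-\gamma}+\frac1{t+\gamma}\bigg).
\end{equation*}
This is non-real for non-real $t$, and strictly decreasing between consecutive poles. So the $\gamma_1$ are real and interlace the $\gamma$. By the Riemann--von Mangoldt formula, there are $\sim\frac1{2\pi}T\log T$ of them in $(0,T]$ and $O(\log T)$ in $[T,T+1]$, and $\gamma_1'-\gamma_1\ll1$.

Fix $\alpha>0$, $0<\theta<1$, a real number $r$ with $|r|\geq1$, and an integer $A\geq10/(1-\theta)$. Implied constants may depend on these. Let $T\to\infty$, possibly along a sequence, and put $L=\log T$ and $y=T^\theta$. Let $z=z(T)$ be any function with
\begin{equation}\label{z}
z\to\infty,\qquad\log z=o(L).
\end{equation}
Let $a(n)$ be the completely multiplicative function with $a(p)=0$ for $p\leq z$ and $a(p)=r$ for $p>z$. We may suppose that $z>2r^2$, and in particular that $|a(n)|\leq n$. Put
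\begin{equation*}
M(s)=\sum_{n\leq y}\frac{a(n)}{n^s},\qquad V(x)=\sum_{n\leq x}\frac{a(n)^2}{n},\qquad w(t)=\Big(\frac tT-1\Big)^A\Big(2-\frac tT\Big)^A.
\end{equation*}
Our weight and our counting function are
\begin{equation*}
W(t)=w(t)M(\tfrac12+it)M(\tfrac12-it),\qquad N(t)=\#\{\gamma_1:\ |\gamma_1-t|\leq\pi\alpha/L\}.
\end{equation*}
The function $W$ is entire, real on the real axis and non-negative on $[T,2T]$. In Section 4 we show that
\begin{equation}\label{mean}
\int_T^{2T}N(t)W(t)\,dt=\big(h(\alpha,\theta,r)+o(1)\big)\int_T^{2T}W(t)\,dt,\qquad\int_T^{2T}W(t)\,dt\gg T,
\end{equation}
where
\begin{equation*}
h(\alpha,\theta,r)=\alpha+\frac2\pi\int_0^\theta\Big(1-\frac u\theta\Big)^{r^2}\big(e^{2ru}-1-r\big)\frac{\sin\pi\alpha u}{u}\,du.
\end{equation*}

The link with gaps is as follows. Let $T\leq t\leq2T$.
\begin{enumerate}
\item[(a)] If $N(t)\geq2$, then $t$ is within $\pi\alpha/L$ of some $\gamma_1$ with $\delta(\gamma_1)\leq\alpha+o(1)$.
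\item[(b)] If $N(t)=0$, then $\gamma_1<t<\gamma_1'$ for some $\gamma_1=t+O(1)$ with $\delta(\gamma_1)\geq\alpha-o(1)$.
\end{enumerate}
Thus $h>1$ produces small gaps and $h<1$ produces large ones.

\section{Auxiliary lemmas}

Our sums are evaluated by Karamata's device \cite{K}.

\begin{lemm}\label{kar}
Fix $\lambda_0>0$ and a signed measure $\nu$ on $[0,\infty)$ with $\int e^{-\lambda_0u}|d\nu(u)|<\infty$. Let $c(n)$ be complex numbers, depending on $T$, such that
\begin{equation*}
\sum_n|c(n)|n^{-\lambda_0/L}\ll1\quad\textrm{and}\quad\sum_nc(n)n^{-\lambda/L}\to\int e^{-\lambda u}d\nu(u)\quad\textrm{for each }\lambda\geq\lambda_0.
\end{equation*}
Then $\sum_nc(n)g(\frac{\log n}{L})\to\int g\,d\nu$ for every continuous $g$ on $[0,\infty)$ of compact support.
\end{lemm}
\begin{proof}
By hypothesis, the conclusion holds for $e^{-\lambda_0u}Q(e^{-u})$ in place of $g(u)$ when $Q$ is a polynomial. For any $\varepsilon>0$, Weierstrass's theorem provides $Q$ with $|g(u)-e^{-\lambda_0u}Q(e^{-u})|\leq\varepsilon e^{-\lambda_0u}$ for all $u\geq0$. The replacement changes each side by $O(\varepsilon)$.
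\end{proof}

The arithmetic input is that, for $k=1,2$ and locally uniformly in $\lambda>0$,
\begin{equation}\label{primes}
\sum_n\frac{\Lambda(n)a(n)^k}{n^{1+\lambda/L}}\sim\frac{r^kL}{\lambda},\qquad\sum_n\frac{\Lambda(n)a(n)\log n}{n^{1+\lambda/L}}\sim\frac{rL^2}{\lambda^2}.
\end{equation}
This follows from the simple pole of $\zeta'/\zeta$ at $1$. Indeed, proper prime powers contribute $O(1)$, and by \eqref{z} the missing primes $p\leq z$ account for $o(L)$ and $o(L^2)$ respectively. The same formulae hold with $|a(n)|$ and $|r|$ in place of $a(n)$ and $r$.

\begin{lemm}\label{ratio}
Uniformly for $1\leq n\leq y$,
\begin{equation*}
\frac{V(y/n)}{V(y)}=\Big(1-\frac{\log n}{\log y}\Big)^{r^2}+o(1).
\end{equation*}
\end{lemm}
\begin{proof}
Let $G(\lambda)=\sum_na(n)^2n^{-1-\lambda/L}$. The Euler product and \eqref{primes} give $G'(\lambda)/G(\lambda)\to-r^2/\lambda$ locally uniformly, whence
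\begin{equation*}
\frac{G(\lambda)}{G(1)}\to\lambda^{-r^2}=\frac1{\Gamma(r^2)}\int_0^\infty e^{-\lambda u}u^{r^2-1}du.
\end{equation*}
Apply Lemma \ref{kar} with $\lambda_0=1$ and $c(n)=a(n)^2/(nG(1))\geq0$, squeezing the indicator function of $[0,u]$ between continuous functions. We find that $V(T^u)/G(1)\to u^{r^2}/\Gamma(r^2+1)$ for each $u\geq0$. By monotonicity the convergence is uniform on $[0,\theta]$, and the lemma follows.
\end{proof}

Next we expand $\xi''/\xi'$. We have $\xi'=(\ell-P)\xi$, where
\begin{equation*}
\ell(s)=\frac1s+\frac1{s-1}-\frac{\log\pi}2+\frac12\frac{\Gamma'}{\Gamma}\Big(\frac s2\Big),\qquad P(s)=-\frac{\zeta'}{\zeta}(s)=\sum_n\frac{\Lambda(n)}{n^s}.
\end{equation*}
Let $\mathscr R$ be the rectangle $|\Re s|\leq T$, $T/2\leq\Im s\leq3T$. There Stirling's formula gives $\ell(s)=L/2+O(1)$ and $\ell'(s)\ll1$. For $s\in\mathscr R$, define $b(n,s)$ by the following identity of Dirichlet series in $\omega$:
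\begin{equation}\label{b}
\sum_{n\geq1}\frac{b(n,s)}{n^\omega}=\ell(s)-P(\omega)+\big(\ell'(s)-P'(\omega)\big)\sum_{j\geq0}\frac{P(\omega)^j}{\ell(s)^{j+1}}.
\end{equation}
Each $b(n,s)$ is holomorphic on $\mathscr R$. Put $b^*(n)=\max_{s\in\mathscr R}|b(n,s)|$. Since $P$ and $P'$ converge absolutely on $\Re\omega=2$ and $|\ell(s)|\asymp L$, we have
\begin{equation}\label{exp}
\sum_n\frac{b^*(n)}{n^2}\ll L,\qquad\frac{\xi''}{\xi'}(s)=\sum_n\frac{b(n,s)}{n^s}\quad(s\in\mathscr R,\ \Re s=2).
\end{equation}

\begin{lemm}\label{twist}
For each real $x$, uniformly for $s\in\mathscr R$,
\begin{equation*}
\frac1{L}\sum_{n\leq y}\frac{b(n,s)a(n)}{n^{1-ix/L}}\frac{V(y/n)}{V(y)}\to B(x):=\frac12+\int_0^\theta e^{ixu}\Big(1-\frac u\theta\Big)^{r^2}\big(e^{2ru}-1-r\big)du.
\end{equation*}
The left side is bounded uniformly in $x$ and $s$.
\end{lemm}
\begin{proof}
Let $s=s(T)\in\mathscr R$ be arbitrary, and put $c(n)=b(n,s)a(n)/(nL)$ and $\lambda_0=3|r|$. As $a$ is completely multiplicative, multiplying $b(n,s)$ by $a(n)$ in \eqref{b} amounts to replacing $\Lambda(n)$ by $\Lambda(n)a(n)$ in $P$. Take $\omega=1+\lambda/L$ with $\lambda\geq\lambda_0$. By \eqref{primes}, after absolute values are taken termwise, the geometric series has ratio at most $2/3+o(1)$. Hence $\sum_n|c(n)|n^{-\lambda_0/L}\ll1$, and
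\begin{align*}
\sum_nc(n)n^{-\lambda/L}&\to\frac12-\frac r\lambda+\frac{r/\lambda^2}{1/2-r/\lambda}=\frac12+\frac1{\lambda-2r}-\frac{1+r}{\lambda}\\
&=\frac12+\int_0^\infty e^{-\lambda u}\big(e^{2ru}-1-r\big)du.
\end{align*}
In particular $\sum_{n\leq y}|c(n)|\ll1$. This gives the boundedness, and lets us insert Lemma \ref{ratio} at a cost of $o(1)$. Now apply Lemma \ref{kar} with $g(u)=e^{ixu}\max(1-u/\theta,0)^{r^2}$, where $\nu$ consists of a mass $1/2$ at the origin and the density $e^{2ru}-1-r$.
\end{proof}

The last lemma contains all the numerical work. Note that $h$ is defined and continuous for all $\alpha,\theta>0$.

\begin{lemm}\label{num}
We have
\begin{equation*}
h(\tfrac23,1,-2)>1>h(\tfrac32,1,4)\quad\textrm{and}\quad h(\tfrac34,\tfrac12,-\sqrt2)>1>h(\tfrac43,\tfrac12,2).
\end{equation*}
\end{lemm}
\begin{proof}
The substitution $u=\theta x$ gives $h=\alpha(1-2r\theta J)$, where
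\begin{equation*}
J=\int_0^1(1-x)^{r^2}\varphi(x)\frac{\sin\pi\alpha\theta x}{\pi\alpha\theta x}\,dx,\qquad\varphi(x)=1-\frac{e^{2r\theta x}-1}{r}\leq1.
\end{equation*}
From $0\leq1-\frac{\sin v}v\leq\frac{v^2}6$ and $\varphi\leq1$ we get $\varphi\frac{\sin v}v\geq\varphi-\frac{v^2}6$. Put $q=r^2+1$. Expanding the exponential and using $\int_0^1(1-x)^{r^2}x^jdx=j!/(q(q+1)\cdots(q+j))$, we obtain
\begin{equation*}
qJ\geq1-\frac{2\theta\kappa}{q+1}-\frac{(\pi\alpha\theta)^2}{3(q+1)(q+2)},\qquad\kappa=1+\frac{2r\theta}{q+2}+\frac{(2r\theta)^2}{(q+2)(q+3)}+\cdots.
\end{equation*}
In all four cases $|2r\theta|/(q+2)\leq1/2$. So $\kappa\leq2$ if $r>0$, and $\kappa\leq1$ if $r<0$. With $\pi^2<10$ this gives the following table.
\begin{equation*}
\renewcommand{\arraystretch}{1.35}
\begin{array}{cccc|l|l}
\alpha&\theta&r&q&\textrm{lower bound for }qJ&\quad h\\ \hline
2/3&1&-2&5&1-\frac13-\frac{20}{567}>0.63&>1.002\\
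3/2&1&4&17&1-\frac29-\frac5{228}>0.75&<0.971\\
3/4&1/2&-\sqrt2&3&1-\frac14-\frac3{128}>0.72&>1.004\\
4/3&1/2&2&5&1-\frac13-\frac{20}{567}>0.63&<0.998
\end{array}
\end{equation*}
The last column proves the lemma.
\end{proof}

\section{Proof of Theorem 1}

We begin with \eqref{mean}. Writing $v=x/L$, we have
\begin{equation}\label{unfold}
\int_T^{2T}N(t)W(t)\,dt=\frac1L\int_{-\pi\alpha}^{\pi\alpha}\ \sum_{T\leq\gamma_1+v\leq2T}W(\gamma_1+v)\,dx.
\end{equation}
To evaluate the sum, integrate $\frac{\xi''}{\xi'}(s)W(v-i(s-\frac12))$ around a rectangle with vertical sides on $\Re s=-1$ and $\Re s=2$. Place the horizontal sides at heights $T+O(1)$ and $2T+O(1)$, at distance $\gg1/L$ from every $\gamma_1$. On them, Hadamard's product for $\xi'$ gives the crude bound $\xi''/\xi'\ll T^2$. At heights within $O(1)$ of $T$ or $2T$ the factor $W$ is $O(T^{-4})$, because $w\ll T^{-10}$ there and $M(s)\ll y^3$ for $\Re s\geq-1$. So the horizontal sides contribute $o(1)$, and so does moving the ends of the ranges by $O(1)$. By the functional equation, the two vertical sides give complex conjugate contributions. Hence, uniformly in $|x|\leq\pi\alpha$,
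\begin{equation*}
\sum_{T\leq\gamma_1+v\leq2T}W(\gamma_1+v)=\frac{\Re I}\pi+o(1),\qquad I=\int_T^{2T}\frac{\xi''}{\xi'}(2+it)\,W(t+v-\tfrac32i)\,dt.
\end{equation*}
With $f_n(t)=b(n,2+it)\,w(t+v-\frac32i)$, the expansion \eqref{exp} gives
\begin{equation*}
I=\sum_{k,m\leq y}\sum_{n\geq1}\frac{a(k)a(m)k}{m^2n^2}\Big(\frac km\Big)^{iv}\int_T^{2T}f_n(t)\Big(\frac k{mn}\Big)^{it}dt.
\end{equation*}

Suppose that $k\neq mn$, so that $|\log(k/mn)|\geq1/(2y)$. For $0\leq j\leq A$, Cauchy's estimates in $\mathscr R$ show that $f_n^{(j)}\ll b^*(n)T^{-j}$ on $[T,2T]$, and the factor $w$ makes $f_n^{(j)}\ll b^*(n)T^{-A}$ at both endpoints. After $A$ integrations by parts, the integral is therefore $\ll b^*(n)T(y/T)^A\leq b^*(n)T^{-9}$. By \eqref{exp}, these terms total $O(y^4LT^{-9})=o(1)$.

The terms with $k=mn$ contribute
\begin{equation*}
\int_T^{2T}w(t+v-\tfrac32i)\sum_{n\leq y}\frac{b(n,2+it)a(n)}{n^{1-iv}}V(y/n)\,dt=\big(B(x)+o(1)\big)LV(y)\int_T^{2T}w(t)\,dt,
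\end{equation*}
by Lemma \ref{twist}, since $w(t+v-\frac32i)=w(t)+O(1/T)$ and $\int_T^{2T}w\asymp T$. We insert this in \eqref{unfold} and use bounded convergence. As $\frac1\pi\int_{-\pi\alpha}^{\pi\alpha}B(x)dx=h(\alpha,\theta,r)$, the result is
\begin{equation*}
\int_T^{2T}N(t)W(t)\,dt=\big(h(\alpha,\theta,r)+o(1)\big)V(y)\int_T^{2T}w(t)\,dt.
\end{equation*}
The same integration by parts, with $w$ in place of $f_n$, gives
\begin{equation*}
\int_T^{2T}W(t)\,dt=V(y)\int_T^{2T}w(t)\,dt+o(1).
\end{equation*}
Since $V(y)\geq1$, this proves \eqref{mean}.

Now take $z=L$. By Lemma \ref{num} and continuity, $h(\alpha,\theta,-2)>1$ for some $\alpha<2/3$ and $\theta<1$. For all large $T$, \eqref{mean} then forces $N(t)\geq2$ somewhere in $[T,2T]$, and (a) gives $\liminf\delta(\gamma_1)\leq\alpha<2/3$. Likewise $h(\alpha,\theta,4)<1$ for some $\alpha>3/2$ and $\theta<1$. Then $N(t)=0$ somewhere in $[T,2T]$, and (b) gives $\limsup\delta(\gamma_1)\geq\alpha>3/2$. \qed

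\section{Proof of Theorem 2}

Let $S(t)=\frac1\pi\arg\zeta(\frac12+it)$, as usual. The bounds of Fujii \cite{F1,F2} that we need (see also \cite[\S\S9.25--9.26]{T}) are
\begin{equation*}
\int_0^T\big(S(t+\Delta)-S(t)\big)^4dt\ll T\log^2(2+\Delta\log T),\qquad\sum_{0<\gamma\leq T}(\gamma'-\gamma)^2\ll\frac T{\log T},
\end{equation*}
the first uniformly for $0<\Delta\leq1$. By interlacing, an interval contains at most one more $\gamma_1$ than it contains $\gamma$, and each gap of $\xi'$ is covered by two adjacent gaps of $\xi$. With the Riemann--von Mangoldt formula, it follows that
\begin{equation}\label{fujii}
\int_T^{2T}N(t)^4dt\ll T,\qquad\sum_{0<\gamma_1\leq3T}(\gamma_1'-\gamma_1)^2\ll\frac TL.
\end{equation}

Take $\theta=1/2$. Then $M(s)^2$ has length $T$ and its coefficients are at most $|a(n)|d(n)$ in modulus. The mean value theorem for Dirichlet polynomials, the inequality $d(n)^2\leq d_4(n)$ and Mertens' theorem give
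\begin{equation}\label{fourth}
\int_T^{2T}W(t)^2dt\ll T\sum_{n\leq T}\frac{a(n)^2d(n)^2}{n}\leq T\prod_{z<p\leq T}\Big(1-\frac{r^2}p\Big)^{-4}\ll T\Big(\frac L{\log z}\Big)^{4r^2}.
\end{equation}

For the small gaps, take $r=-\sqrt2$ and use Lemma \ref{num} to fix $\alpha<3/4$ with $h(\alpha,\frac12,r)>1$. Let $\rho TL$ be the number of $\gamma_1\in(0,3T]$ with $\delta(\gamma_1)<3/4$, and put $F=\max(N-1,0)$. By (a), the set of $t\in[T,2T]$ with $F(t)\neq0$ has measure $O(\rho T)$. So Cauchy's inequality and the first bound in \eqref{fujii} give
\begin{equation}\label{F}
\int_T^{2T}F(t)^2dt\ll\rho^{1/2}T.
\end{equation}

For the large gaps, take $r=2$ and fix $\alpha>4/3$ with $h(\alpha,\frac12,r)<1$. Let $\rho TL$ be the number of $\gamma_1\in(0,3T]$ with $\delta(\gamma_1)>4/3$, and put $F=\max(1-N,0)$. By (b), $\int_T^{2T}F^2$ is at most the total length of these $\rho TL$ gaps. So \eqref{F} holds again, by Cauchy's inequality and the second bound in \eqref{fujii}.

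In either case, suppose that $\rho=\rho(T)\to0$ along some sequence $T\to\infty$. Since $\rho$ does not depend on $z$, we may choose
\begin{equation*}
z=T^\varepsilon,\qquad\varepsilon=\rho^{1/(16r^2)}+L^{-1/2},
\end{equation*}
and \eqref{z} holds along the sequence. By \eqref{mean} we have $\int_T^{2T}FW\geq(|h-1|+o(1))\int_T^{2T}W\gg T$. On the other hand, Cauchy's inequality with \eqref{fourth} and \eqref{F} gives
\begin{equation*}
\int_T^{2T}F(t)W(t)\,dt\ll\rho^{1/4}\varepsilon^{-2r^2}T\leq\varepsilon^{2r^2}T=o(T).
\end{equation*}
This contradiction shows that $\liminf\rho>0$ in both cases. As there are $\sim\frac1{2\pi}T\log T$ ordinates $\gamma_1$ in $(0,T]$, we conclude that $D^{-}(3/4)>0$ and $D^{+}(4/3)<1$. \qed

\end{document}
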